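\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\li}{\mathrm{li}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\sz}{\mathrm{SL}_2(\bZ)}
\newcommand{\br}{\mathbf{r}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\title{An elementary proof of the correlation formula for multiplicities in length spectra of congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hashimoto (2012), following Bogomolny-Leyvraz-Schmit (1996), Peter (2002) and Lukianov (2007),
gave an asymptotic formula for the correlations of all orders of the multiplicities
in the length spectrum of a congruence subgroup of the modular group.
We give a short proof, which counts the matrices of a given trace according to their lower left entry.
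It needs no class numbers, no trace formula and no information on zeros of $L$-functions.
We also correct two points in the description of the leading coefficient.
\end{abstract}

\section{Introduction}

On an arithmetic hyperbolic surface, very many closed geodesics share the same length.
These multiplicities enter the statistics of the Laplace eigenvalues through Selberg's trace formula \cite{BLS,Ru}.
For the modular surface, Bogomolny-Leyvraz-Schmit \cite{BLS} predicted their pair correlation
from the distribution of traces modulo integers, and Peter \cite{Pe} proved the prediction.
Lukianov \cite{Lu} found the mean square for $\Gamma_0(n)$ with square free $n$ and for certain quaternion groups.
Hashimoto \cite{Ha} then treated correlations of every order for every congruence subgroup of $\sz$.

The proof in \cite{Ha} has three parts.
The multiplicities are first written as sums of class numbers,
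by the Venkov-Zograf formula and a case analysis of conjugacy modulo prime powers.
They are then approximated by periodic functions by Peter's theorem,
which rests on zero density estimates and on earlier results about moments of $L(1,\chi)$.
Finally the leading coefficient is identified by the Chebotarev theorem for geodesics,
mean value results of Raulf, and a table of the numbers of matrices with given trace modulo prime powers.

The present paper gives a proof which uses none of these results.
We sort the matrices of trace $t$ by their lower left entry, once over $\bZ$ and once over $\bZ/N\bZ$.
The same numbers occur in both counts, and they never have to be evaluated at the small primes.
The comparison shows that, for almost all $t$, the normalized multiplicity is exactly the local density of the trace $t$
times the tail of an Euler product, so the leading coefficient needs no separate identification.
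The tail is close to $1$ on average, and the proof of this rests on the periodicity of the symbol $\left(\frac{t^2-4}{m}\right)$ in $t$ and in $m$.

Several ingredients are adapted from earlier work, although we prove all of them here.
Proposition \ref{global} is Dirichlet's count of lattice points in a hyperbolic sector.
The Dirichlet series occurring there goes back to Zagier \cite{Za}; see \cite{SY} for its use by Bykovskii and Soundararajan-Young.
For general congruence subgroups, Acosta Reche \cite[\S 9]{AR} recently obtained its residue from Eisenstein series
and decomposed it by characters modulo the level, as we do in Proposition \ref{factor}.
Products of densities of matrices with given trace were used for elliptic curves
by Gekeler \cite{Ge} and David-Koukoulopoulos-Smith \cite{DKS}.
Approximation in mean by partial Euler products, and the treatment of short character sums, follow \cite{Pe}.
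For longer sums we use the familiar device of raising a sum to a power before applying a large sieve inequality (see e.g.\ \cite{La}).
Here the crudest such inequality, the row sum bound of \cite{Bo}, is enough.

\medskip

\noindent{\bf Notation and the main result.}
Put $\bZ_N:=\bZ/N\bZ$, and let $\Gamma(N)$ be the kernel of $\sz\to\SL(\bZ_N)$.
By a congruence subgroup we mean a group $\Gamma$ with $\pm\Gamma(n)\subset\Gamma\subset\sz$ for some $n\geq1$.
This includes all the groups considered in \cite{Ha}. We fix $\Gamma$ and $n$ throughout.
For an integer $t\geq3$, let $m_\Gamma(t)$ be the number of primitive hyperbolic conjugacy classes of $\Gamma$ with trace $t$,
and put $m_\Gamma(t):=0$ for $t<3$. Write $\li_k(x):=\int_2^x(\log u)^{-k}du$.

\begin{thm}\label{main}
Let $\Gamma$ be a congruence subgroup, $k\geq1$ and $\br=(r_1,\dots,r_k)\in\bZ^k$.
Let $c_\Gamma^{(k)}(\br)\geq0$ be the product of local factors given in Theorem \ref{mean}.
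If it is positive, then
\begin{align*}
\sum_{3\leq t<x}m_\Gamma(t+r_1)\cdots m_\Gamma(t+r_k)\sim(k+1)^{k-1}c_\Gamma^{(k)}(\br)\,\li_k(x^{k+1})
\quad\text{as}\quad x\to\infty.
\end{align*}
If it is zero, then the sum vanishes for every $x$.
\end{thm}

Theorems \ref{main} and \ref{mean} are Theorems 1.1 and 3.1 in the arXiv version of \cite{Ha}, with two necessary corrections.
First, the factor $(k+1)^{k-1}$, which comes from partial summation, is missing there.
Second, the primes dividing $n$ must in general be kept together in one local factor.
That factor splits as stated in \cite{Ha} for all the examples computed there,
but \S\ref{six} gives a group for which it does not.

\section{Multiplicities and local densities}

In this section we express the multiplicities by the distribution of traces modulo integers.
Let $\mu:=[\sz:\Gamma]$, let $G_N$ be the image of $\Gamma$ in $\SL(\bZ_N)$, and put
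\begin{align*}
F_\Gamma(t;N):=\frac{\#\{g\in G_N\mid \tr\,g\equiv t\bmod N\}}{\#G_N}.
\end{align*}
Reduction modulo $N$ maps $\sz$ onto $\SL(\bZ_N)$.
Hence, for $n\mid N$, the group $G_N$ is the full inverse image of $G_n$, and
\begin{align}\label{order}
\#G_N=\mu^{-1}N^3\prod_{p\mid N}(1-p^{-2}).
\end{align}

\subsection{Matrices of given trace over $\bZ$}

Let $t\geq3$ and $\lambda_t:=(t+\sqrt{t^2-4})/2$.
Recall that $\Gamma$ has finitely many conjugacy classes $[\gamma]$ of trace $t$.
Each such $\gamma$ is a power $\gamma_0^j$, $j=j(\gamma)\geq1$, of a primitive element $\gamma_0$ of positive trace,
and its centralizer in $\Gamma$ is $\pm\langle\gamma_0\rangle$.
As in \cite{Ha}, the normalized multiplicity is
\begin{align*}
I_\Gamma(t):=\frac{\log\lambda_t}{\sqrt{t^2-4}}\sum_{[\gamma],\ \tr\,\gamma=t}\frac{1}{j(\gamma)}.
\end{align*}
We put $I_\Gamma(t):=0$ for $t<3$. Let $f_t(a):=a(t-a)-1$ and, for $c\geq1$,
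\begin{align*}
R(t;c):=\frac1n\#\left\{a\in\bZ_{nc}\;\middle|\;\begin{pmatrix}a&f_t(a)/c\\ c&t-a\end{pmatrix}\in\Gamma\right\}.
\end{align*}
Let $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U:=\langle T^n\rangle\subset\Gamma$.
Conjugation by $T^n$ replaces $a$ by $a+nc$.
Thus $R(t;c)$ is well defined, and $nR(t;c)$ is the number of $U$-conjugacy classes in $\Gamma$
with trace $t$ and lower left entry $c$.

\begin{prop}\label{global}
For $t\geq3$ we have
\begin{align*}
I_\Gamma(t)=\mu\,\zeta(2)\lim_{s\to1+}(s-1)\sum_{c\geq1}R(t;c)c^{-s}.
\end{align*}
\end{prop}

\begin{proof}
Fix $\gamma=\gamma_0^j$ of trace $t$, with centralizer $C$.
The $U$-classes in $[\gamma]$ correspond to the double cosets in $C\backslash\Gamma/U$ by $g\mapsto g^{-1}\gamma g$.
The lower left entry of $g^{-1}\gamma g$ is $\det(v,\gamma v)$, where $v$ is the first column of $g$.
Write $v=y_1v_1+y_2v_2$, where $v_1,v_2$ are eigenvectors of $\gamma$ for $\lambda_t,\lambda_t^{-1}$ with $\det(v_2,v_1)=1$.
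Then $\det(v,\gamma v)=y_1y_2\sqrt{t^2-4}$.
The group $C$ acts freely on the region $0<\det(v,\gamma v)\leq Y$, and a fundamental domain is the sector
\begin{align*}
y_1,y_2>0,\qquad y_1y_2\sqrt{t^2-4}\leq Y,\qquad 1\leq y_1/y_2<\lambda_t^{2/j},
\end{align*}
of area $Y\log\lambda_t/(j\sqrt{t^2-4})$. So we must count the cosets $gU$ with $v$ in this sector.

The matrices with a given first column form one coset of $\langle T\rangle$, both in $\sz$ and in $\SL(\bZ_n)$.
Hence the cosets $gU\subset\Gamma$ correspond bijectively to the pairs $(v,\bar g)$,
where $\bar g\in G_n$ and $v$ is a primitive vector congruent to the first column of $\bar g$.
The sector is a dilate of a fixed bounded region with piecewise smooth boundary.
By M\"obius inversion, the number of $v$ in it for a given $\bar g$ is asymptotic to its area times $n^{-2}\prod_{p\nmid n}(1-p^{-2})$.
By \eqref{order}, these densities add up to $n/(\mu\zeta(2))$. Summing over $[\gamma]$, we get
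\begin{align*}
\lim_{Y\to\infty}\frac1Y\sum_{c\leq Y}R(t;c)=\frac{I_\Gamma(t)}{\mu\,\zeta(2)},
\end{align*}
and partial summation gives the proposition.
\end{proof}

\subsection{Matrices of given trace over $\bZ/N\bZ$}

For $t\in\bZ$, let $\rho(t;c)$ be the number of roots of $f_t$ modulo $c$. It is multiplicative in $c$.
Two roots $a,a'$ modulo $p^j$ satisfy $p^j\mid(a-a')(t-a-a')$, so $a'\equiv a$ or $t-a\bmod p^{\lceil j/2\rceil}$. Therefore
\begin{align}\label{rho}
\rho(t;p^j)\leq2p^{\lfloor j/2\rfloor}.
\end{align}

Let $Q$ be a positive multiple of $n$. Write $d\mid Q^\infty$ if $d\geq1$ divides a power of $Q$.
For such $d$ and $m\in\bZ_n^*$, put
\begin{align*}
R_d(t;m):=\frac1n\#\left\{a\in\bZ_{nd}\;\middle|\; d\mid f_t(a),\
\begin{pmatrix}a&m^{-1}f_t(a)/d\\ dm&t-a\end{pmatrix}\in G_n\right\}.
\end{align*}
Let $R_d(t)$ be the average of $R_d(t;m)$ over $m\in\bZ_n^*$.
It has period $nd$ in $t$, and $0\leq R_d(t)\leq\rho(t;d)\ll_Q d^{1/2}$. Hence the series
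\begin{align}\label{beta}
\beta_Q(t):=\mu\prod_{p\mid Q}(1+p^{-1})^{-1}\sum_{d\mid Q^\infty}\frac{R_d(t)}{d}
\end{align}
converges uniformly.
We write $N\to Q^\infty$ if $N\mid Q^\infty$ and the exponent in $N$ of each prime $p\mid Q$ tends to infinity.

\begin{lem}\label{local}
As $N\to Q^\infty$, we have $NF_\Gamma(t;N)\to\beta_Q(t)$ uniformly in $t\in\bZ$.
\end{lem}

\begin{proof}
We may assume $n\mid N$. For $d\mid N$, let $A_d$ be the number of
$\left(\begin{smallmatrix}a&b\\c&t-a\end{smallmatrix}\right)\in G_N$ with $\gcd(c,N)=d$.
Write $c=dm$ with $m\in\bZ_{N/d}^*$.
The determinant condition $bc\equiv f_t(a)\bmod N$ says that $d\mid f_t(a)$ and $b\equiv m^{-1}f_t(a)/d\bmod N/d$.
This leaves $d$ values of $b$, so $A_d\leq N^2\rho(t;d)/d$.

If $Qd\mid N$, these values of $b$ agree modulo $n$, and exactly $(N/d)R_d(t;m)$ values of $a$ give elements of $G_N$.
Moreover $m$ covers $\bZ_n^*$ evenly. So in this case
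\begin{align*}
A_d=N\varphi(N/d)R_d(t)=N^2\,\frac{R_d(t)}{d}\prod_{p\mid Q}(1-p^{-1}).
\end{align*}
By \eqref{order}, it follows that
\begin{align*}
|NF_\Gamma(t;N)-\beta_Q(t)|\ll_{\Gamma,Q}\sum_{d\mid Q^\infty,\ Qd\nmid N}d^{-1/2},
\end{align*}
which is a tail of a convergent series.
\end{proof}

For the group $\sz$, with $n=1$ and $Q=p$, the function \eqref{beta} is
\begin{align*}
\delta_p(t):=(1+p^{-1})^{-1}\sum_{j\geq0}\rho(t;p^j)p^{-j}.
\end{align*}
It has mean value $1$ by Lemma \ref{local}, because each $p^lF_{\sz}(t;p^l)$ does. By \eqref{rho},
\begin{align}\label{delta}
\frac{p}{p+1}\leq\delta_p(t)\leq\frac{p}{p+1}\left(1+\frac{4}{p-1}\right)\leq1+\frac5p.
\end{align}
If $p\mid t^2-4$, then $1$ or $-1$ is a root of $f_t$ modulo $p$, and so $\delta_p(t)\geq1$.

\subsection{Comparison of the two counts}

For $t\geq3$, let $\chi_t$ be the Kronecker symbol $\left(\frac{t^2-4}{\cdot}\right)$.
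It is a non-principal real character modulo $t^2-4$.
The product $\chi_t\chi_u$ is principal only if $(t^2-4)(u^2-4)$ is a square.
In that case $\lambda_u$ is a power of the fundamental unit of $\bQ(\lambda_t)$, which is at least $(1+\sqrt5)/2$.
Hence, uniformly in $t$,
\begin{align}\label{pell}
\#\{3\leq u\leq x\mid \chi_t\chi_u\text{ is principal}\}\ll\log x.
\end{align}
Call $t$ {\it exceptional} if $\psi\chi_t$ is principal for some Dirichlet character $\psi$ modulo $n$.
By \eqref{pell}, each $\psi$ accounts for $O(\log x)$ values $t\leq x$. So the exceptional $t$ have density zero.

From now on $P\geq\max(n,2)$ is an integer and
\begin{align*}
Q:=n\prod_{p\leq P,\ p\nmid n}p,\qquad
L_P(t):=\sum_{\gcd(m,Q)=1}\frac{\chi_t(m)}{m},\qquad
H_P(t):=\prod_{p>P,\ p\mid t^2-4}\delta_p(t).
\end{align*}

\begin{prop}\label{factor}
Put $B_P:=\beta_QL_PH_P$. Then $0\leq I_\Gamma(t)\leq2B_P(t)$ for all $t\geq3$,
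and $I_\Gamma(t)=B_P(t)$ unless $t$ is exceptional.
\end{prop}

\begin{proof}
Write $c=dm$ with $d\mid Q^\infty$ and $\gcd(m,Q)=1$.
The Chinese remainder theorem gives $R(t;c)=R_d(t;m)\rho(t;m)$.
Expand $R_d(t;m)=\sum_\psi\alpha_d(\psi)\psi(m)$ in characters modulo $n$.
Since $R_d(t;m)\geq0$, we have $|\alpha_d(\psi)|\leq\alpha_d(\psi_0)=R_d(t)$, where $\psi_0$ is the principal character.
For $s>1$,
\begin{align}\label{split}
\sum_{c\geq1}\frac{R(t;c)}{c^s}=\sum_\psi Z(s,\psi)\sum_{d\mid Q^\infty}\frac{\alpha_d(\psi)}{d^s},
\qquad Z(s,\psi):=\prod_{p>P}\sum_{j\geq0}\rho(t;p^j)z_p^j,
\end{align}
where $z_p:=\psi(p)p^{-s}$.
If $p\nmid t^2-4$, Hensel's lemma gives $\rho(t;p^j)=1+\chi_t(p)$ for $j\geq1$,
and the factor at $p$ is $(1-z_p^2)/\big((1-z_p)(1-\chi_t(p)z_p)\big)$. Thus
\begin{align*}
Z(s,\psi)=\frac{L^*(s,\psi)L^*(s,\psi\chi_t)}{L^*(2s,\psi^2)}
\prod_{p>P,\ p\mid t^2-4}\frac{\sum_{j\geq0}\rho(t;p^j)z_p^j}{1+z_p},
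\end{align*}
where $L^*$ is the Dirichlet $L$-function without its factors at $p\leq P$.

Multiply \eqref{split} by $\mu\zeta(2)(s-1)$ and let $s\to1+$.
The left side tends to $I_\Gamma(t)$ by Proposition \ref{global}. Since
\begin{align*}
\zeta(2)(s-1)Z(s,\psi_0)\to L_P(t)H_P(t)\prod_{p\leq P}(1+p^{-1})^{-1},
\end{align*}
the term $\psi_0$ tends to $B_P(t)$.
Any other term tends to $0$ unless $\psi\chi_t$ is principal.
This happens only for exceptional $t$, and then for just one $\psi$.
That term is bounded in absolute value by the term $\psi_0$, because $|Z(s,\psi)|\leq Z(s,\psi_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For an integer $q\geq1$ we use the seminorm
\begin{align*}
\|f\|_q:=\limsup_{x\to\infty}\Bigg(\frac1x\sum_{3\leq t\leq x}|f(t)|^q\Bigg)^{1/q}.
\end{align*}
H\"older's inequality has the following two consequences.
If $\|f\|_{2q}<\infty$ and $f$ is supported on a set of density zero, then $\|f\|_q=0$.
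Also, replacing one factor at a time,
\begin{align}\label{holder}
\Big\|\prod_{i=1}^kf(\cdot+r_i)-\prod_{i=1}^kg(\cdot+r_i)\Big\|_1
\leq k\,\|f-g\|_k\max(\|f\|_k,\|g\|_k)^{k-1}.
\end{align}

\subsection{The coefficient $c_\Gamma^{(k)}(\br)$}

\begin{thm}\label{mean}
Let $k\geq1$ and $\br\in\bZ^k$. The limit
\begin{align*}
\sigma(N):=\lim_{l\to\infty}N^{l(k-1)}\sum_{m\in\bZ_{N^l}}F_\Gamma(m+r_1;N^l)\cdots F_\Gamma(m+r_k;N^l)
\end{align*}
exists when $N$ is a prime or a multiple of $n$, and
\begin{align}\label{euler}
\lim_{x\to\infty}\frac1x\sum_{3\leq t\leq x}I_\Gamma(t+r_1)\cdots I_\Gamma(t+r_k)
=\sigma(n)\prod_{p\nmid n}\sigma(p)=:c_\Gamma^{(k)}(\br).
\end{align}
If $c_\Gamma^{(k)}(\br)=0$, every term of the sum on the left is zero.
If $G_n=\prod_{p^e\|n}G_{p^e}$, then $c_\Gamma^{(k)}(\br)=\prod_p\sigma(p)$.
\end{thm}

\begin{proof}[Proof of ``Theorem \ref{mean} $\Rightarrow$ Theorem \ref{main}'']
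Let $J(t):=m_\Gamma(t)\log\lambda_t/\sqrt{t^2-4}$ for $t\geq3$, and $J(t):=0$ otherwise.
Then $0\leq J\leq I_\Gamma$, which settles the case $c_\Gamma^{(k)}(\br)=0$.

We have $J(t)=I_\Gamma(t)$ unless $\lambda_t=\lambda_u^j$ for some $u\geq3$ and $j\geq2$,
and this excludes only $O(x^{1/2}\log x)$ values $t\leq x$.
Since $\|I_\Gamma\|_{2k}<\infty$ by \eqref{euler} with $2k$ zero shifts, we get $\|I_\Gamma-J\|_k=0$.
By \eqref{holder}, the formula \eqref{euler} also holds for $J$.
Now $m_\Gamma(t+r_i)=(1+o(1))J(t+r_i)\,t/\log t$, so partial summation gives
\begin{align*}
\sum_{3\leq t<x}\prod_{i=1}^km_\Gamma(t+r_i)\sim c_\Gamma^{(k)}(\br)\frac{x^{k+1}}{(k+1)(\log x)^k}.
\end{align*}
This is the assertion, because $\li_k(x^{k+1})\sim x^{k+1}/\big((k+1)\log x\big)^k$.
\end{proof}

\subsection{Contribution of the large primes}

\begin{lem}\label{tailL}
For every $q\geq1$ we have $\|L_P-1\|_q\ll_qP^{-1/(100q)}$.
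\end{lem}

\begin{proof}
For an integer $M\geq1$, put
\begin{align*}
S_M(t):=\sum_{M<m\leq2M,\ \gcd(m,Q)=1}\frac{\chi_t(m)}{m}.
\end{align*}
Then $|S_M|\leq1$ and $L_P-1=\sum_{i\geq0}S_{2^iP}$. We claim that, with an absolute constant,
\begin{align}\label{dyadic}
\frac1x\sum_{3\leq t\leq x}|S_M(t)|\ll M^{-1/100}\qquad(x\geq Q^2,\ M\geq1).
\end{align}
Since $|S_M|^q\leq|S_M|$, the lemma follows from \eqref{dyadic} by Minkowski's inequality, applied for each fixed $x$.
Below, $\varepsilon>0$ is a small fixed number.

\smallskip

\noindent{\bf (i) The case $M\leq x^{1/3}$.}
For odd $w$, the function $t\mapsto\chi_t(w)$ has period $w$.
For an odd prime $w=p$ its mean value is $-1/p$, because $t^2-y^2\equiv4\bmod p$ has $p-1$ solutions $(t,y)$.
So for odd $w=uv^2$ with $u$ square free, its mean value has absolute value at most $1/u$, by the Chinese remainder theorem.
Expanding the square and using the divisor bound, we get
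\begin{align*}
\frac1x\sum_{3\leq t\leq x}S_M(t)^2\ll M^{-2+\varepsilon}\sum_{uv^2\leq4M^2}\frac1u+\frac{M^2}{x}\ll M^{-1+\varepsilon}.
\end{align*}
Cauchy's inequality gives \eqref{dyadic}.

\smallskip

\noindent{\bf (ii) The case $x^{1/3}<M\leq x^3$.}
Put $W:=(2M)^{15}>x^5$ and write $S_M(t)^{15}=\sum_{w\leq W}b_w\chi_t(w)$.
The $b_w$ do not depend on $t$. They satisfy $\sum b_w\leq1$, and $0\leq b_w\ll M^{\varepsilon}/W$ by the divisor bound.
Hence $\sum b_w^2\ll M^{\varepsilon}/W$.

Let $A$ be the matrix $(\chi_t(w))_{3\leq t\leq x,\ w\leq W}$.
The $(t,u)$ entry of $AA^{\top}$ is $\sum_{w\leq W}\chi_t(w)\chi_u(w)$.
Its absolute value is at most $W$, and by periodicity it is at most $x^4$ when $\chi_t\chi_u$ is non-principal.
By \eqref{pell}, the absolute values in any row add up to $O(W\log x+x^5)=O(W\log x)$.
This bounds the largest eigenvalue of $AA^{\top}$, which is the square of the operator norm of $A$. Therefore
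\begin{align*}
\frac1x\sum_{3\leq t\leq x}S_M(t)^{30}\ll\frac{W\log x}{x}\sum_{w\leq W}b_w^2\ll\frac{M^{\varepsilon}\log x}{x}\ll M^{-3/10}.
\end{align*}
H\"older's inequality gives \eqref{dyadic}.

\smallskip

\noindent{\bf (iii) The case $M>x^3$.}
The restriction of $\chi_t$ to the integers prime to $Q$ is a non-principal character modulo $Q(t^2-4)\leq x^{5/2}$.
By partial summation, $S_M(t)\ll x^{5/2}/M\leq M^{-1/6}$.
\end{proof}

\begin{lem}\label{tailH}
For every $q\geq1$ we have $\|H_P-1\|_q\ll_qP^{-1/q}$.
\end{lem}

\begin{proof}
Put $g_p:=(1+5/p)^{2q}-1\ll_q1/p$ and $h(m):=\prod_{p>P,\ p\mid m}(1+g_p)$. Expanding this product gives
\begin{align*}
\frac1x\sum_{1\leq m\leq x}h(m)\leq\prod_{p>P}\left(1+\frac{g_p}{p}\right)=1+O_q(P^{-1}).
\end{align*}
By \eqref{delta} and the remark after it,
\begin{align*}
1\leq H_P(t)^q\leq\sqrt{h(t-2)h(t+2)}\leq\tfrac12\big(h(t-2)+h(t+2)\big).
\end{align*}
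The lemma follows, since $(H_P-1)^q\leq H_P^q-1$.
\end{proof}

\subsection{Proof of Theorem \ref{mean}}

We begin with the local factors.
The expression under the limit in $\sigma(N)$ is the mean value of $\prod_iN^lF_\Gamma(t+r_i;N^l)$.
So for $n\mid N$, Lemma \ref{local} shows that $\sigma(N)$ exists and is the mean value of $\prod_i\beta_N(t+r_i)$.
If $p^e\|n$ and $l\geq e\geq0$, then $G_{p^l}$ is the full inverse image of $G_{p^e}$.
Thus the same lemma for the group $\Gamma\,\Gamma(p^e)$ shows that $\sigma(p)$ exists.

For $p\nmid n$, the factor $\sigma(p)$ is the mean value of $\prod_i\delta_p(t+r_i)$, which is positive by \eqref{delta}.
Since $\delta_p-1$ is $O(1/p)$ and has mean value $0$, expanding the product gives $\sigma(p)=1+O_k(p^{-2})$.
Hence $\prod_{p\nmid n}\sigma(p)$ converges to a positive number.
The group $G_{Q^l}$ is the direct product of $G_{n^l}$ and the groups $\SL(\bZ_{p^l})$ with $p\leq P$, $p\nmid n$.
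By the Chinese remainder theorem,
\begin{align}\label{partial}
\sigma(Q)=\sigma(n)\prod_{p\leq P,\ p\nmid n}\sigma(p)\to c_\Gamma^{(k)}(\br)\quad\text{as}\quad P\to\infty.
\end{align}
If $G_n=\prod_{p^e\|n}G_{p^e}$, then $G_{n^l}=\prod_{p^e\|n}G_{p^{el}}$, and in the same way $\sigma(n)=\prod_{p\mid n}\sigma(p)$.

Next we approximate $I_\Gamma$.
Taking $2q$ zero shifts in \eqref{partial}, we see that $\|\beta_Q\|_{2q}$ is bounded independently of $P$.
By Lemmas \ref{tailL} and \ref{tailH} and H\"older's inequality, all the seminorms of $B_P$ are finite,
and $\|L_PH_P-1\|_{2q}\to0$ as $P\to\infty$.
By Proposition \ref{factor}, the difference $I_\Gamma-B_P$ is at most $B_P$ in absolute value and is supported on a set of density zero.
Therefore $\|I_\Gamma-B_P\|_q=0$, and
\begin{align*}
\|I_\Gamma-\beta_Q\|_q\leq\|\beta_Q\|_{2q}\,\|L_PH_P-1\|_{2q}\to0\quad\text{as}\quad P\to\infty.
\end{align*}
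Take $q=k$ and apply \eqref{holder}.
The upper and lower limits of the average in \eqref{euler} then differ from $\sigma(Q)$ by a quantity which tends to $0$ as $P\to\infty$.
Together with \eqref{partial}, this proves \eqref{euler}.

Finally, suppose that $c_\Gamma^{(k)}(\br)=0$. Then $\sigma(n)=0$, and so $\sigma(Q)=0$.
By \eqref{beta}, the function $\prod_i\beta_Q(t+r_i)$ is a sum of non-negative periodic functions.
Its mean value is $0$, so each of them vanishes identically.
The bound $I_\Gamma\leq2\beta_QL_PH_P$ now shows that $\prod_iI_\Gamma(t+r_i)=0$ for all $t$. \qed

\section{Examples}

In this section we examine the factor $\sigma(n)$ for some particular groups.

\subsection{The cases $\Gamma=\sz$, $\Gamma_0(n)$ and $\hat\Gamma(n)$}

The group $\Gamma_0(n)$ consists of the elements of $\sz$ which are upper triangular modulo $n$,
and $\hat\Gamma(n)$ of those which are scalar modulo $n$.
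Each condition holds modulo $n$ if and only if it holds modulo every $p^e\|n$. Hence $G_n=\prod_{p^e\|n}G_{p^e}$.
For these groups, for $\sz$, and for every $\Gamma$ with $n$ a prime power, Theorem \ref{mean} gives
\begin{align*}
c_\Gamma^{(k)}(\br)=\prod_p\Bigg(\lim_{l\to\infty}p^{l(k-1)}\sum_{m\in\bZ_{p^l}}\prod_{i=1}^kF_\Gamma(m+r_i;p^l)\Bigg),
\end{align*}
which is the product stated in \cite{Ha}.

\subsection{A group of level $6$}\label{six}

Since $\SL(\bZ_3)/\{\pm1\}\simeq A_4$, there is a homomorphism $\theta$ from $\SL(\bZ_3)$
onto the subgroup of order $3$ of $\SL(\bZ_2)\simeq S_3$. Put
\begin{align*}
\Gamma:=\{\gamma\in\sz\mid \gamma\bmod2=\theta(\gamma\bmod3)\}.
\end{align*}
This group contains $\hat\Gamma(6)=\pm\Gamma(6)$, so it is a congruence subgroup also in the sense of \cite{Ha}.

Let $\gamma\in\Gamma$. If $\tr\,\gamma$ is even, then $\gamma\in\Gamma(2)$,
because the elements of order $3$ in $\SL(\bZ_2)$ have odd trace.
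If $3\mid\tr\,\gamma$, then $\gamma\bmod3$ has order $4$ and lies in the kernel of $\theta$, so again $\gamma\in\Gamma(2)$.
Every element of $\Gamma(2)$ has trace $\equiv2\bmod4$.

Suppose that $t$, $t+2$ and $t+4$ are all traces of elements of $\Gamma$.
One of them is divisible by $3$ and hence is even.
Then all three are even, hence all are $\equiv2\bmod4$, which is impossible.
Thus $c_\Gamma^{(3)}(0,2,4)=0$.

On the other hand, $G_{p^l}=\SL(\bZ_{p^l})$ for all $p\geq3$, so $\prod_{p\geq3}\sigma(p)>0$ as before.
The group $G_{2^l}$ has index $2$ in $\SL(\bZ_{2^l})$ and contains all matrices of odd trace.
For odd $t$ this gives $2^lF_\Gamma(t;2^l)\to2\delta_2(t)\geq4/3$, and so $\sigma(2)>0$ for $\br=(0,2,4)$.
Hence $\prod_p\sigma(p)>0$, and the factor $\sigma(6)$ in \eqref{euler} cannot be replaced by $\sigma(2)\sigma(3)$.

\begin{thebibliography}{99}

\bibitem{AR} A. Acosta Reche, Chebotarev geodesic theorem: split case, arXiv:2606.25903 (2026).

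\bibitem{BLS} E. Bogomolny, F. Leyvraz and C. Schmit, Distribution of eigenvalues for the modular group,
Comm. Math. Phys. {\bf 176} (1996), 577--617.

\bibitem{Bo} E. Bombieri, A note on the large sieve, Acta Arith. {\bf 18} (1971), 401--404.

\bibitem{DKS} C. David, D. Koukoulopoulos and E. Smith, Sums of Euler products and statistics of elliptic curves,
Math. Ann. {\bf 368} (2017), 685--752.

\bibitem{Ge} E.-U. Gekeler, Frobenius distributions of elliptic curves over finite prime fields,
Int. Math. Res. Not. (2003), no. 37, 1999--2018.

\bibitem{Ha} Y. Hashimoto, Correlations of multiplicities in length spectra for congruence subgroups, arXiv:1202.2603 (2012).

\bibitem{La} Y. Lamzouri, The distribution of large quadratic character sums and applications, arXiv:2212.03227 (2022).

\bibitem{Lu} V. Lukianov, A mean value theorem for closed geodesics on congruence surfaces,
Forum Math. {\bf 19} (2007); arXiv:math/0502254.

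\bibitem{Pe} M. Peter, The correlation between multiplicities of closed geodesics on the modular surface,
Comm. Math. Phys. {\bf 225} (2002), 171--189.

\bibitem{Ru} Z. Rudnick, A central limit theorem for the spectrum of the modular domain,
Ann. Henri Poincar\'e {\bf 6} (2005), 863--883.

\bibitem{SY} K. Soundararajan and M. P. Young, The prime geodesic theorem,
J. Reine Angew. Math. {\bf 676} (2013), 105--120.

\bibitem{Za} D. Zagier, Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields,
in: Modular Functions of One Variable VI, Lecture Notes in Math. {\bf 627}, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
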